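# Every finite abelian group is the critical group of an arithmetical structure on a complete graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finite abelian group is the critical group of an arithmetical structure on a complete graph, and hence on a star. This answers a question of Archer, Diaz-Lopez, Glass and Louwsma. The number of vertices needed for groups of order at most $N$ is, in the worst case, asymptotic to $(\frac12\log N)^e/(e\log\log N)$. The main step is a theorem on Egyptian fractions: every positive rational is a sum of unit fractions in which no prime divides three denominators.

## 1. Introduction

An *arithmetical structure* on a connected graph with adjacency matrix $A$ is an integer vector $\mathbf d$ such that $\operatorname{diag}(\mathbf d)-A$ annihilates a positive integer vector. Its *critical group* is the torsion subgroup of the cokernel. Lorenzini [12] introduced these notions to study degenerating curves.

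Structures on the star $S_n$ with $n$ leaves correspond to lists of positive integers $d_1,\dots,d_n$ with $\sum 1/d_i\in\mathbb Z$. Structures on the complete graph $K_n$ correspond, with the same critical group, to the lists with $\sum1/d_i=1$ [8]. By [1, Theorem 1], the critical group $\mathcal K$ satisfies
$$\mathcal K\oplus(\mathbb Z/\operatorname{lcm}(d_1,\dots,d_n))^2\cong\bigoplus_i\mathbb Z/d_i.\tag{1}$$
So the type of the $p$-part of $\mathcal K$ is obtained by deleting the two largest of the valuations $v_p(d_i)$.

**Previous results.** Archer, Diaz-Lopez, Glass and Louwsma [1] asked whether every finite abelian group occurs on a star, or on a complete graph. They showed that every such group is a direct summand of one that occurs. They also showed that $G$ occurs if its exponent divides $x_1\cdots x_m$ for some solution of
$$\frac1{x_1}+\dots+\frac1{x_m}+\frac1{x_1\cdots x_m}=1.\tag{2}$$
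This gives a positive answer conditional on an open problem of Erdős and Brenton–Hill [6]: does every pairwise coprime set with reciprocal sum less than $1$ extend to a solution of (2)? In [2] they realized every group on some tree, using subdivisions of edges. The largest order of a critical group on $S_n$ or $K_n$ is doubly exponential in $n$ [1], and its exact value follows from [3].

**New results.** Let $n_K(G)$ and $n_S(G)$ be the least $n\ge2$ for which $G$ is a critical group on $K_n$ and on $S_n$, respectively. Then $n_S(G)\le n_K(G)$.

**Theorem A.** *Every finite abelian group is the critical group of an arithmetical structure on a complete graph, and on a star. Moreover, with $e=2.718\ldots$, as $N\to\infty$,*
$$\max_{|G|\le N}n_K(G)\ \sim\ \max_{|G|\le N}n_S(G)\ \sim\ \frac{(\frac12\log N)^e}{e\log\log N}.$$

Adding a leaf with $d_i=1$ does not change the group. Hence the smallest abelian group that does not occur on $S_n$ has order $\exp\big((2+o(1))(n\log n)^{1/e}\big)$.

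**Theorem B.** *Let $a/b>0$ be in lowest terms and let $M$ be a positive integer.*

(i) *There are distinct positive integers $d_1,\dots,d_n$ with $a/b=\sum1/d_i$ such that no prime divides three of $b,d_1,\dots,d_n$, and no $d_i$ has a prime factor that divides $M$ but not $b$.*

(ii) *If $L$ is sufficiently large, $bM\le e^L$ and $a/b\le L^{-1/2}$, then one can take $n=O(L^{0.99})$.*

Part (i) is best possible, since a prime dividing one of $b,d_1,\dots,d_n$ must divide a second. Constructions of short or restricted Egyptian fractions, such as those in [5, 7], reuse primes many times, and by (1) this enlarges the critical group.

Theorem B completes every pairwise coprime set with reciprocal sum less than $1$ to a representation of $1$ in which no prime divides three denominators. The problem of Erdős asks in addition that one denominator contain all the primes. We do not settle that problem.

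**Idea of the proof.** The greedy algorithm terminates because the numerator of the remainder decreases. This fails once new denominators must avoid the primes already used.

We regain the decrease by choosing the order in which the primes of the denominator are cancelled. In §4 we show that $12k$ random prime factors in the denominator suffice to finish any fraction with numerator at most $k^{7k}$.

Finding an integer with these prime factors takes about $k^{12k}$ trials. However, the trials can be the numbers $su+tv$ with $s,t\ll k^{6.5k}$ (§5). Such a number is the denominator of a weighted mediant, and inserting that mediant multiplies the two neighbouring numerators only by $s$ and $t$. So the gain exceeds the cost.

Finally, we write $a/b$ as a sum of two typical rationals (§6) and cut both into pieces with small numerators along their continued fractions (§7).

Continued fractions were used for Egyptian fractions by Bleicher [4]. The equidistribution of random subset products goes back to Erdős and Rényi [10]. The term "absorber" is borrowed from the absorbing method [13].

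**Standard inputs.** We use the following facts; see [9, 11].

* **(I1)** The prime number theorem, $\theta(x)=\sum_{p\le x}\log p\sim x$, and $\sum_{p\le x}1/p=\log\log x+c_0+o(1/\log x)$.
* **(I2)** The Brun–Titchmarsh bound $\pi(x;q,c)\ll x/(\varphi(q)\log x)$ for $q\le\sqrt x$, and Linnik's theorem that each reduced class modulo $q$ contains a prime of size $q^{O(1)}$.
* **(I3)** For nonprincipal $\chi$ modulo $q\le\exp\sqrt{\log x}$, we have $\psi(x,\chi)=-x^\beta/\beta+O(xe^{-c\sqrt{\log x}})$. The first term is present only if there is an exceptional real zero $\beta$.
* **(I4)** Let $\lambda_0$ be a unit and $u$ a uniformly random unit modulo $a$. The least positive residue of $\lambda_0u^2$ lies in a given class modulo $q$, where $(q,a)=1$, with probability $1/q+O(a^{-1/3})$. This follows from the bound for quadratic Gauss sums by completion.
* **(I5)** For a prime $Q$, an interval $I\subset[1,Q)$ and an arithmetic progression $\mathcal P\subset\mathbb Z/Q$, the number of $A\in I$ with $A^{-1}\in\mathcal P$ is $|I||\mathcal P|/Q+O(\sqrt Q\log^2Q)$. This follows from Weil's bound for Kloosterman sums by completion.

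## 2. Clean splittings and the deduction of Theorem A

Denominators of rationals are always taken in lowest terms. An identity $r=r_1+\dots+r_m$ between positive rationals is a *clean splitting* if no prime divides three of their denominators $b,b_1,\dots,b_m$. By the ultrametric inequality, every prime that occurs then divides exactly two of these, and to the same power.

The primes that occur but do not divide $b$ are *new*. The splitting *avoids* a set $\mathcal F$ if no new prime lies in $\mathcal F$. A *clean expansion* is a clean splitting into unit fractions.

Clean splittings can be composed. If we replace $r_i$ by a clean splitting of $r_i$ that avoids the primes of $bb_1\cdots b_m$, the result is again clean.

A clean expansion cannot repeat a denominator $d\ge3$. Otherwise $2/d$ would be nonintegral at a prime that occurs nowhere else.

*Proof of Theorem A, assuming Theorem B.*

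**Upper bound.** Fix $0<\varepsilon<1/2$. Let $|G|\le N$ with $N$ large, and put $w=\frac12\log N$ and $Z=(1+\varepsilon)w^e$. Let $\mathcal E$ be the set of primes whose squares divide $|G|$, so that $\sum_{p\in\mathcal E}\log p\le w$. Since $\frac1p-\frac{\log p}{w\log w}$ is positive exactly when $p<w$,
$$\sum_{p\in\mathcal E}\frac1p\le\sum_{p\le w}\frac1p+\frac{w-\theta(w)}{w\log w}.$$
By (I1), the primes $p\le Z$ outside $\mathcal E$ therefore have reciprocal sum greater than $1$.

Start with $1-w^{-2}$ and run through these primes in increasing order, subtracting $1/p$ whenever the result stays positive. Let $\mathcal P$ be the set of primes used and $p^*$ the last prime skipped. The primes used after $p^*$ have reciprocal sum less than $1/p^*\le1/2$. The primes in $(w^{3/2},Z]\setminus\mathcal E$ have reciprocal sum $\log(2e/3)-o(1)>1/2$. Hence $p^*>w^{3/2}$, and the final remainder is less than $w^{-3/2}$.

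Write $G=\bigoplus_{i=1}^t\mathbb Z/m_i$ with $t\le3w$. Let $m_i'$ be $m_i$ with the primes of $\mathcal P$ removed. Choose distinct primes $\ell_0,\dots,\ell_t\in(w^4,2w^4]$ not dividing $|G|$, and form the list
$$p\ \ (p\in\mathcal P),\qquad m_i'\ell_i\ \ (1\le i\le t),\qquad |G|^2\ell_0.$$
Its reciprocal sum is $1-r$ with $0<r<2w^{-3/2}$.

For a prime $p$ dividing $|G|$, the nonzero valuations in the list are the type of the $p$-part of $G$, together with the strictly larger value $2v_p(|G|)$. Here we use that a prime of $\mathcal P$ divides $|G|$ at most once. Every other prime divides at most one entry. So the denominator $b$ of $r$ is the least common multiple of the list, and
$$\log b\le\theta(Z)+O(w\log w)\le L:=2w^e.$$

Since $e<3$, we have $r\le L^{-1/2}$. Append the expansion of $r$ given by Theorem B(ii). Each prime of $b$ gains exactly one more entry, of maximal valuation, and each new prime divides exactly two entries. By (1), the critical group is $G$. The length of the list is at most
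$$\pi(Z)+O(w+w^{0.99e})=(1+\varepsilon+o(1))\frac{w^e}{e\log w}.$$

**Lower bound.** Now put $w=\frac{1-\varepsilon}2\log N$. Let $m=\prod_{p\le w}p^{e_p}$, where $e_p$ is the least integer $\ge2$ with $p^{e_p}\ge w$. Then $\log m\sim2w$, so $m\le N$.

Suppose a list with integral reciprocal sum has critical group $\mathbb Z/m$, and discard the entries equal to $1$. The remaining sum is at least $1$. By (1), each $p\le w$ divides exactly three entries, all multiples of $p^{e_p}$. Such entries contribute $O(w^{-1/2})$ to the sum.

Each $p>w$ divides at most two entries. So the remaining composite entries contribute at most $2\sum_{p>w}p^{-2}$, and no prime entry is repeated.

Thus the list contains distinct primes exceeding $w$ with reciprocal sum at least $1-O(w^{-1/2})$. By (I1), there are at least $(1-o(1))w^e/(e\log w)$ of them. Let $\varepsilon\to0$ in both bounds. ∎

## 3. Parameters and a sieve

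From now on $k$ is a sufficiently large integer and implied constants are absolute. Put
$$\delta=e^{-(\log k)^3},\qquad z=\delta^{-8},\qquad D=z^{\log k},\qquad J=\lceil e^{(\log k)^5}\rceil,$$
$$j=\lfloor k^{1/10}\rfloor,\qquad \Gamma=k^{0.85j},\qquad y=\exp(k^{1/5}),\qquad Y=\exp(k^2).$$
A set of primes is *small* if it has at most $k^{100}$ elements. There is no restriction on the sizes of the primes. We use Brun's pure sieve in the following form.

**Lemma 1.** *Let $\nu$ be a measure on a finite set $\Omega$ and let $\mathcal F$ be small. For $p\in\mathcal F$ let $E_p\subset\Omega$ and $0\le\rho(p)\le\min(1/2,4/p)$. Suppose that, for some $Z\ge2$:*

1. *$\big|\nu(\bigcap_{p\mid d}E_p)-\prod_{p\mid d}\rho(p)\big|\le\delta$ for every squarefree $d\le Z^{\log k}$ composed of primes $p\in\mathcal F$ with $p\le Z$, including $d=1$;*
2. *$\nu(E_p)\le\delta$ for every $p\in\mathcal F$ with $p>Z$.*

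*Then some point of positive measure lies in no $E_p$.*

*Proof.* Let $m$ be the largest odd integer at most $\log k$, and let $\Sigma=\sum\rho(p)\le4\log\log k+O(1)$. Apply the Bonferroni inequalities to the primes up to $Z$ and a union bound to the others. The uncovered set has measure at least
$$\prod_p(1-\rho(p))-\frac{\Sigma^{m+1}}{(m+1)!}-2\delta(k^{100}+1)^m.$$
The product is at least $e^{-2\Sigma}\gg(\log k)^{-8}$, and the other terms are $O(1/k)$. ∎

**Corollary 2.** *If each prime $p$ of a small set excludes at most $\min(2,p/2)$ classes modulo $p$, then some integer $t\in[1,J]$ is not excluded.*

*Proof.* Use the uniform measure and $Z=z$. The error in (1) of the lemma is at most $D/J$, and the measure in (2) is at most $2/z+2/J$. ∎

## 4. Absorbers

A *random prime from $(x,x^2]$* takes the value $f$ with probability proportional to $1/f$. For large $x$, this probability is at most $2/f$.

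Let $\mathbf f=(T_0,T_1,T_2)$ be a tuple of $12k$ independent random primes. Here $T_0$ consists of $10k$ primes from $(y,y^2]$, and each of $T_1,T_2$ consists of $k$ primes from $(Y,Y^2]$. Let $F$ be their product, so $\log F=O(k^3)$. The entries are distinct with probability $1-O(k^2/y)$. We write $F\,\|\,b$ if each prime of $F$ divides $b$ exactly once.

A value of $\mathbf f$ with distinct entries is an **absorber** if the following holds. Whenever $a/b$ is in lowest terms and $\mathcal F$ is a set of primes with
$$a\le k^{7k},\qquad\log b\le k^{11},\qquad F\,\|\,b,\qquad|\mathcal F|\le k^{50},$$
the fraction $a/b$ has a clean expansion avoiding $\mathcal F$, with at most $10k^{9/10}$ terms and with denominators at most $\exp(k^{12})$.

**Proposition 3.** *The tuple $\mathbf f$ is an absorber with probability $1-o(1)$.*

All our steps have the same form. Let $a/b$ be in lowest terms and write $b=gh$ with $(g,h)=1$. For positive integers $a',x$,
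$$ax=h+a'g\quad\Longrightarrow\quad\frac ab=\frac1{gx}+\frac{a'}{hx}.\tag{3}$$
No prime of $g$ can divide $x$. If also $(x,h)=1$, then $a'/(hx)$ is in lowest terms and the splitting is clean. Its new primes are those of $x$.

### 4.1. Reducing a large numerator

Let $T$ be a set of $k$ primes from $(y,y^2]$, and let $a\ge e^{\sqrt k}$ be coprime to them. Let $\gamma$ range over the products of $j$ distinct primes of $T$. Given an integer $\lambda$, define $t_\gamma\in[0,\gamma^2)$ by
$$\lambda+t_\gamma a\equiv0\pmod{\gamma^2}.$$
Call $\gamma$ *short* if $t_\gamma<\gamma^2/\Gamma$. Call $\lambda$ *good for $(a,T)$* if, for every small $\mathcal F$ and all integers $(c_p)_{p\in\mathcal F}$, some short $\gamma$ satisfies $t_\gamma\not\equiv c_p\pmod p$ for all $p\in\mathcal F$ with $p\nmid\gamma$.

**Lemma 4.** *Let $\lambda_0$ be a unit and $u$ a uniformly random unit modulo $a$. The least positive residue $\lambda$ of $\lambda_0u^2$ is good for $(a,T)$ with probability at least $1-\delta$.*

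*Proof.* We compute moments involving at most three values of $\gamma$ at a time. Each term depends only on $\lambda$ modulo an integer at most $y^{12j}$ and coprime to $a$. By (I4), we may treat $\lambda$ as uniform to that modulus, with error $O(y^{12j}a^{-1/3})=O(y^{-2})$.

Suppose $\gamma$ has a prime factor $\ell$ that divides none of the other values involved. Condition on $\lambda$ modulo the squares of all the other primes involved. Then $t_\gamma$ is uniform on a progression with $\ell^2$ terms and difference $\gamma^2/\ell^2$. So it takes any one value with probability at most $y^{-2}$, and for $(d,\gamma)=1$ we have, conditionally,
$$\Pr(\gamma\text{ is short and }t_\gamma\equiv c\bmod d)=\frac1{\Gamma d}+O(y^{-2}).\tag{4}$$

Put $n=\binom kj/\Gamma$. Then $n\ge k^{j/20}$, while $\binom kj=y^{o(1)}$. For $d\le D$, let $X_{d,c}$ count the short $\gamma$ with $t_\gamma\equiv c\pmod d$. By (4), $\mathbb E(X_{d,c}-n/d)^2\le2n$. Hence, except with probability at most $2D^2/(\delta^2n)$,
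$$|X_{d,c}-n/d|\le\delta n\quad\text{for all }d\le D\text{ and all }c.\tag{5}$$

Next count the triples of short $\gamma_1,\gamma_2,\gamma_3$ with $\gamma_1\ne\gamma_2$ and $\gamma_3\nmid\gamma_1\gamma_2$, such that
$$t_{\gamma_1}\equiv t_{\gamma_2}\equiv t_{\gamma_3}\pmod p\quad\text{for some prime }p>z,\ p\nmid\gamma_3.$$
The event $t_{\gamma_1}=t_{\gamma_2}$ has probability $O(y^{-2})$. Otherwise the difference has at most $k$ prime factors, and (4) applies to $\gamma_3$ for each of them. The expected number of triples is therefore $O(kn^3/z)$. Except with probability $O(k\delta^4)$, there are at most $\delta^4n^3$.

Assume this bound and (5). Given $\mathcal F$ and $(c_p)$, give each short $\gamma$ mass $1/n$. Let $E_p$ consist of the short $\gamma$ with $p\nmid\gamma$ and $t_\gamma\equiv c_p\pmod p$. If $p>z$ and $m=|E_p|>\delta n$, then $E_p$ contains at least $m(m-1)(m-4^j)>\delta^4n^3$ of the triples, a contradiction. Primes $p\le z$ divide no $\gamma$, so (5) gives the other hypothesis of Lemma 1, with $Z=z$ and $\rho(p)=1/p$. Thus $\lambda$ is good. ∎

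**Corollary 5.** *With probability $1-o(1)$, the following holds for every $a\in[e^{\sqrt k},k^{7k}]$, every $k$-element set $T\subset T_0$ of primes not dividing $a$, and every unit $\lambda_0$ modulo $a$. For more than half of the $f\in T_1$, the least positive residue of $\lambda_0f^{-2}$ is good for $(a,T)$.*

*Proof.* Fix $T_0$. By (I2), each $f\in T_1$ lies in any given class modulo $a$ with probability $O(1/\varphi(a))$. So for fixed $a,T,\lambda_0$, the entries of $T_1$ fail independently, each with probability at most $C\delta$ for an absolute constant $C$. The total failure probability is at most $k^{14k}\,2^{10k}\,2^k(C\delta)^{k/2}=o(1)$. ∎

### 4.2. The last two terms

**Lemma 6.** *With probability $1-o(1)$, the product $B$ of $T_2$ has the following property. Suppose that $a/b$ is in lowest terms, $B\,\|\,b$, $24\mid a$, $a\le\exp(k^{3/5})$, and $-b$ is a square modulo $a$. Then for every small $\mathcal F$, the fraction $a/b$ has a two-term clean expansion avoiding $\mathcal F$.*

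*Proof.* Let $\gamma$ be the product over a uniformly random subset of the $k$ positions of $T_2$. We first establish two properties of its distribution.

Let $\chi$ be nonprincipal modulo $q\le\exp(k^{9/10})$. The exceptional term in (I3) is negative, so partial summation gives $\operatorname{Re}\mathbb E\chi(f)\le o(1)$ for a random prime from $(Y,Y^2]$. Therefore
$$\mathbb E_{T_2}\big|\mathbb E_\gamma\chi(\gamma)\big|^2=\Big(\frac{1+\operatorname{Re}\mathbb E\chi(f)}2\Big)^k\le0.6^k.$$
With probability $1-o(1)$, all these character averages are at most $0.9^k$ in absolute value. In that case
$$\Pr_\gamma(\gamma\equiv c\bmod q)=\frac1{\varphi(q)}+O(0.9^k)\qquad\big((c,q)=1,\ q\le\exp(k^{9/10})\big).\tag{6}$$

Put $Z=\exp(k^{4/5})$ and take three independent subsets, with products $\gamma_1,\gamma_2,\gamma_3$. Let $\mathcal B$ be the event that $\gamma_1^2\equiv\gamma_2^2\equiv\gamma_3^2\not\equiv0$ modulo some prime $p>Z$. We bound its probability over both $T_2$ and the subsets.

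Except with probability $O((7/8)^k)$, we have $\gamma_1\neq\gamma_2$ and the third subset contains a position outside the first two. Reveal all entries except the entry $f$ in that position. There are $O(k^3)$ primes dividing $\gamma_1^2-\gamma_2^2$. Each $p>Z$ among them allows at most two classes for $f$, and each class has probability $O(1/Y+(\log Y)/p)$. Hence $\Pr(\mathcal B)\ll k^5/Z$.

By Markov's inequality, with probability $1-o(1)$ we have $\Pr(\mathcal B\mid T_2)\le Z^{-1/2}$. Then
$$\Pr_\gamma(\gamma^2\equiv c\bmod p)\le Z^{-1/6}\qquad(p>Z\text{ prime},\ p\nmid c).\tag{7}$$

Fix $T_2$ with distinct entries satisfying (6) and (7), and write $b=Bv$. If $a\mid B+\gamma^2v$, use (3) with $g=\gamma v$, $h=B/\gamma$ and $a'=1$. Then $x=(g+h)/a$ is coprime to $b$. A prime $p\nmid b$ divides $x$ exactly when $ap\mid B+\gamma^2v$. Call this event $E_p$.

Let $R(q)$ be the proportion of units $u$ modulo $q$ with $q\mid B+u^2v$. The function $R$ is multiplicative, and $R(a)\ge1/a$ because $-b$ is a square modulo $a$. For $p\nmid b$, put $\rho(p)=R(ap)/R(a)$. If $p\mid a$, then $\rho(p)=1/p$; for $p=2$ this uses $8\mid a$. If $p\nmid a$, then $p\ge5$ and $\rho(p)\in\{0,2/(p-1)\}$.

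Let $\nu$ be the distribution of $\gamma$, restricted to $a\mid B+\gamma^2v$ and divided by $R(a)$. Then (6) and (7) give the two hypotheses of Lemma 1 for the primes of $\mathcal F$ not dividing $b$. That lemma supplies the required $\gamma$. ∎

### 4.3. Proof of Proposition 3

Suppose $\mathbf f$ has distinct entries and satisfies Corollary 5 and Lemma 6. Take $a/b$ and $\mathcal F$ as in the definition of an absorber. We apply (3) repeatedly, writing $a/b$ for the current remainder.

Before each step, add to $\mathcal F$ the primes $2$ and $3$ and all primes that have occurred in a denominator. We always choose $x$ with no prime factor in $\mathcal F$, so the steps compose to a clean splitting. The size bounds at the end of the proof show that $\mathcal F$ stays small.

**Stage 1: reduce to $a<e^{\sqrt k}$.** Write $b=Bv$, where $B$ is the product of the entries of $\mathbf f$ not yet used. Choose a set $T$ of $k$ unused primes of $T_0$. By Corollary 5, there is an unused $f\in T_1$ for which the least positive residue $\lambda$ of $-B/(vf^2)$ modulo $a$ is good for $(a,T)$. For a short $\gamma$, take
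$$g=f\gamma v,\qquad h=\frac B{f\gamma},\qquad a'=\frac{\lambda+t_\gamma a}{\gamma^2}\le\frac{2a}\Gamma.$$
Then $x=(h+a'g)/a$ is an integer, and
$$f\gamma x=\frac{B+\lambda f^2v}a+t_\gamma f^2v.$$
A prime $p\nmid g$ thus divides $x$ only if $t_\gamma$ lies in one class modulo $p$, which does not depend on $\gamma$. Since $\lambda$ is good, some short $\gamma$ gives an admissible $x$.

Each step uses $j$ primes of $T_0$ and one of $T_1$, and divides $a$ by at least $\Gamma/2$. At most $9k/j$ steps are needed, so enough unused primes are always available.

**Stage 2: make $b$ coprime to $6$.** Let $h$ be the product of $T_2$ and $g=b/h$. The solutions of (3) are $(a',x)=(a_0+ta,\,x_0+tg)$, where $1\le a_0\le a$. Corollary 2 gives an admissible one with $t\le J$. The new denominator $hx$ is coprime to $6$.

**Stage 3: adjust residues.** Take $g=1$, so that $(a,b)\mapsto(ax-b,\,bx)$. By Corollary 2, we can choose an admissible $x\in(b/a,\,b/a+25J]$ in any prescribed reduced class modulo $24$. The Jacobi symbol $(\frac ab)$ is multiplied by $(\frac xb)(\frac{-b}x)$. This factor is $-1$ exactly when $x\equiv3$ and $b\equiv1\pmod4$.

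One step with $x\equiv b$ gives $b\equiv1\pmod{24}$. Two steps with $x\equiv-1$ preserve this and reverse the symbol. A step with $x\equiv1$ preserves both and lowers $a$ by $1$ modulo $24$. So after at most $26$ steps,
$$b\equiv1,\quad a\equiv-1\pmod{24},\qquad\Big(\frac ab\Big)=-1.$$

**Stage 4: make $-b$ a square.** Choose a prime $\ell\nmid6b$ with $24\ell\equiv-b\pmod a$ and $\ell\le(ak)^{O(1)}$. To find one, take a prime $q\nmid a$ in $(k^{13},2k^{13}]$ and apply Linnik's theorem to the $q-1$ reduced lifts of this class modulo $aq$. This gives more primes than can divide $6b$. By quadratic reciprocity,
$$\Big(\frac{-a}\ell\Big)=\Big(\frac\ell a\Big)=\Big(\frac{-24b}a\Big)=-\Big(\frac ab\Big)=1.$$
Take $g=1$ and
$$a'=24\ell(1+36at^2),\qquad x=\frac{b+24\ell}a+864\,\ell t^2.$$
The primes $2,3,\ell$ divide $a'$ but not $b$, so they do not divide $x$. Every other prime excludes at most two classes of $t$. Corollary 2 gives an admissible $t\le J$.

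The number $-a$ is a unit square modulo $8$ and modulo every odd prime dividing $a'$. It is therefore a square modulo $a'$, and so is $-bx\equiv-ax^2$. Also $24\mid a'$ and $\log a'=O(\sqrt k)$. Lemma 6 now completes the expansion.

There are at most $9k/j+30\le10k^{9/10}$ terms. Each step of Stage 1 has $x\le2b$ and multiplies $b$ by at most $2F$. Only boundedly many other steps occur, and each at most triples the bound on $\log b$. So all denominators have logarithm $O(k^{11})$, as required. ∎

## 5. Finding absorbers in linear forms

Put $H=\lceil k^{13k/2}\rceil$. A pair $(u,v)$ of coprime positive integers is **fertile** if, for every small $\mathcal F$, there are coprime $s,t\in[1,2H]$ such that $x=su+tv$ has no prime factor in $\mathcal F$, and $F\,\|\,x$ for the product $F$ of some absorber. Other pairs of coprime positive integers are **barren**.

Call a random integer $\sigma$ *equidistributed* if $|\Pr(\sigma\equiv c\bmod q)-1/q|\le e^{-k^4}$ for all $q$ and $c$.

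**Lemma 7.** *Let $u_0,v_0,u_1,v_1$ be integers and put $\Delta=u_0v_1-u_1v_0$. Suppose $1\le u_1,v_1,|\Delta|\le\exp(k^{11})$. If $\sigma$ is equidistributed, then $(u,v)=(u_0+\sigma u_1,\,v_0+\sigma v_1)$ is barren with probability at most $\delta$.*

*Proof.* Let $\Omega$ be the set of pairs $\omega=(s,t)$ with $s$ a prime in $(H,2H]$ and $1\le t\le H$. Then $|\Omega|\ge k^{13k-2}$, each pair is coprime, and $\det(\omega,\omega')\ne0$ for $\omega\ne\omega'$. Put $x_\omega=su+tv$ and
$$W(\omega)=\mathbb E_{\mathbf f}\Big[F\cdot\mathbf 1\big\{\mathbf f\text{ is an absorber},\ (F,\Delta(su_1+tv_1))=1,\ F\,\|\,x_\omega\big\}\Big].$$
This is a function of $\sigma$. Let $\kappa\ge1/2$ be the probability that $\mathbf f$ is an absorber. We claim that, for $m\le3$ and distinct $\omega_1,\dots,\omega_m$,
$$\mathbb E_\sigma\prod_{i\le m}W(\omega_i)=\kappa^m+O(y^{-1/4}),\qquad\mathbb E_\sigma W(\omega)^2\le(25k)^{12k}.\tag{8}$$

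Expand the product using independent tuples $\mathbf f_i$, with products $F_i$. We may treat $\sigma$ as uniform modulo $\prod F_i^2$, with error $\exp(O(k^3)-k^4)$.

Let $\mathcal D$ be the set of primes dividing $\Delta$, one of the numbers $s_iu_1+t_iv_1$, or one of the determinants $\det(\omega_i,\omega_{i'})$ with $i\ne i'$. Then $|\mathcal D|\le k^{12}$. Since $\Delta=uv_1-u_1v$, a prime outside $\mathcal D$ cannot divide two of the $x_{\omega_i}$.

Fix tuples satisfying the first two conditions in the indicator. The expectation of $\prod_iF_i\mathbf 1\{F_i\,\|\,x_{\omega_i}\}$ over $\sigma$ is:

* $1-O(k/y)$ if the tuples are disjoint;
* $0$ if two tuples share a prime outside $\mathcal D$;
* always at most $\prod f^{2/3}$, where the product runs over all entries lying in $\mathcal D$, with multiplicity.

The last bound holds because a prime lying in $i\le3$ tuples contributes at most $f^{i-1}\le f^{2i/3}$. For each entry, $\mathbb E[f^{2/3}\mathbf 1_{\mathcal D}(f)]\le2k^{12}y^{-1/3}$. By independence, the tuples meeting $\mathcal D$ contribute $O(k^{13}y^{-1/3})$. The tuples are disjoint and miss $\mathcal D$ with probability $1-O(k^{13}/y)$. This proves the first estimate in (8).

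For the second, up to the same negligible error,
$$\mathbb E_\sigma W(\omega)^2\le\mathbb E\gcd(F_1,F_2)\le(1+24k)^{12k}.$$
The last inequality follows by fixing $\mathbf f_1$ and averaging over each entry of $\mathbf f_2$ separately.

Define $\nu(\omega)=W(\omega)/(\kappa|\Omega|)$. Since $(25k)^{12k}/|\Omega|\le y^{-1/4}$, (8) shows that every fixed $\Omega'\subset\Omega$ satisfies
$$\mathbb E\big(\nu(\Omega')-|\Omega'|/|\Omega|\big)^2\ll y^{-1/4}.$$
It also gives $\mathbb E\sum_\omega\nu(\omega)^2\ll y^{-1/4}$. Hence, except with probability $o(\delta)$,
$$\Big|\nu\{t\equiv cs\bmod d\}-\frac1d\Big|\le\delta\quad(d\le D,\text{ all }c),\qquad\sum_\omega\nu(\omega)^2\le\delta^4.\tag{9}$$

Call a triple of distinct elements of $\Omega$ *linked* if some prime $p>z$ divides both $\det(\omega_1,\omega_2)$ and $\det(\omega_1,\omega_3)$. The first determinant has at most $k^2$ prime factors, and each $p>z$ allows a proportion at most $2/z$ of the $\omega_3$. By (8), the expected $\nu^{\otimes3}$-mass of the linked triples is $O(k^2/z)$. Except with probability $O(k^2\delta^4)$, this mass is at most $\delta^4$.

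Suppose that this bound and (9) hold, and that $u,v$ are coprime and positive. Put $E_p=\{\omega:p\mid x_\omega\}$. If $p>z$, any three distinct elements of $E_p$ are linked, so
$$\nu(E_p)^3\le\delta^4+3\nu(\Omega)\delta^4\le\delta^3.$$
If $p\le z$, then $E_p$ is empty when $p\mid v$, and is given by $t\equiv-su/v\pmod p$ otherwise. So Lemma 1 applies to every small $\mathcal F$, with $Z=z$ and $\rho(p)\in\{0,1/p\}$. It gives $\omega$ with $W(\omega)>0$ such that $x_\omega$ has no prime factor in $\mathcal F$. Thus $(u,v)$ is fertile. ∎

## 6. A small rational is a sum of two generic ones

Let $\alpha=[0;c_1,\dots,c_m]$, with $c_m\ge2$, have convergents $p_i/q_i$, where $p_0/q_0=0/1$. Call $\alpha$ **generic** if $c_i\le J$ for all $i\ge2$, and $(q_i,q_i+q_{i+1})$ is fertile for all even $i$ with $2\le i\le m-2$.

**Lemma 8.** *Let $r=a/b\le e^{-k^4}$ be in lowest terms, with $\log b\le2k^{10}$, and put $X=\exp(1000k^{10})$. There are a prime $Q\in(X,2X]$ and an integer $A\in(rQ/3,2rQ/3)$ such that both $A/Q$ and $r-A/Q$ are generic.*

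*Proof.* Choose the prime $Q$ uniformly, and then $A$ uniformly. Let $\alpha=P/B$ be either of the two fractions, in lowest terms. Thus $B=b'Q$ with $b'\in\{1,b\}$. We show that $\alpha$ is generic with probability $1-o(1)$. Note that $1/r\le b\le X^{0.002}$.

**Early convergents.** The possible fractions $A/Q$ are at distance at least $1/(4X^2)$ from one another, and each has probability $O(\log X/(rX^2))$. So for any interval $I$ of length at least $X^{-2}$,
$$\Pr(\alpha\in I)\ll|I|\,r^{-1}\log X.\tag{10}$$
For $i\ge1$ we have $|q_i/p_i-1/\alpha|\le1$, and hence $1/r\le q_i/p_i\le4/r$.

Suppose $c_{i+1}>J$, with $i\ge1$ and $q_i\le X^{0.95}$. Then $|\alpha-p/q|\le1/(Jq^2)$ for some $q\le X^{0.95}$ and $1\le p\le rq$. By (10), this has probability $O(\log^2X/J)$.

Next consider even $i\ge2$ with $q_{i+1}\le X$. Fix the numerators $(p_i,p_{i+1})=(p,p')$, where $1\le p\le p'\le X$. The denominators solve $p'q-pq'=1$, so they run through a progression with step $(p,p')$. The condition $1/r\le q'/p'\le4/r$ restricts the index $\sigma$ of this progression to $3/r+O(1)$ consecutive integers.

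A uniform $\sigma$ in this range is equidistributed. By Lemma 7, with direction $(p,p+p')$ and $\Delta=1$, only $O(\delta/r)$ values of $\sigma$ make $(q,q+q')$ barren. Each value with $q'\le X$ forces $|\alpha-p'/q'|\le q'^{-2}$, which has probability $O(r\log X/p'^2)$ by (10). Summing over $p$ and $p'$ gives a total probability $O(\delta\log^2X)$.

**Late convergents.** It remains to treat indices with $q_i>X^{0.95}$. Fix $Q$, and let $\xi\in[1,B)$ be the inverse of $P$ modulo $B$.

The class of $P$ modulo $b'$ does not depend on $A$. So $\xi=\xi_0+b'\sigma$, with $\xi_0\in[0,b')$ fixed and $0\le\sigma<Q$. Modulo $Q$, the integer $\sigma$ is a nonconstant affine function of $A^{-1}$. By (I5), every arithmetic progression $\mathcal P\subset[0,Q)$ satisfies
$$\Pr(\sigma\in\mathcal P)=|\mathcal P|/Q+O(X^{-0.4}).\tag{11}$$

The Euclidean remainders $s_i=(-1)^i(Pq_i-Bp_i)$ decrease strictly to $s_m=0$, and satisfy $q_{i+1}s_i+q_is_{i+1}=B$. Define integers $t_i$ by
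$$(-1)^iq_i=\xi s_i-Bt_i.$$
For $i<m$ with $q_i>X^{0.95}$, we have $1\le s_i\le X^{0.06}$, $0\le t_i\le s_i$, and
$$\Big|\frac\xi B-\frac{t_i}{s_i}\Big|=\frac{q_i}{Bs_i}\le\frac1{c_{i+1}s_i^2}.\tag{12}$$
By (11), the probability that some such index has $c_{i+1}>J$ is $O(\log X/J+X^{-0.28})$.

Now let $i\le m-2$ be even, and fix $(s_i,t_i)=(s,t)$, so that $0\le t<s$. The pair $(s',t')=(s_{i+1},t_{i+1})$ is then determined by $st'-s't=1$ and $1\le s'<s$. We have
$$(q_i,\ q_i+q_{i+1})=\big(\xi s-Bt,\ \ \xi(s-s')-B(t-t')\big).$$
As a function of $\sigma$, the right side is a line as in Lemma 7, with direction $b'(s,s-s')$ and $|\Delta|=b'B$.

By (12), $\xi/B$ must lie in $(t/s,\,t/s+s^{-2}]\subset(0,1]$. By (11), this event has probability $O(s^{-2})$. Conditional on it, $\sigma$ is equidistributed, with error $O(X^{-0.28})$. Lemma 7 therefore bounds the contribution of $(s,t)$ by $O(\delta s^{-2})$. The total is $O(\delta\log X)$.

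All four failure probabilities are $o(1)$, because $\log X=O(k^{10})$. ∎

## 7. Proof of Theorem B

**Part (ii).** Put $k=\lceil L^{1/10}\rceil$ and $r=a/b$.

*Making $r$ small.* While $r>e^{-k^4}$, put $x=\max(2L,1/r)$ and subtract $1/p$, where $p\in(x,2x]$ is a prime not dividing the current value of $bM$. This is a clean splitting.

Each step subtracts at least $1/(4L)$ or at least halves $r$. So there are $O(\sqrt L)$ steps, and $\log b$ increases by $O(\sqrt L\log L+k^8)=o(L)$. A suitable prime always exists, because the primes in $(x,2x]$ have product greater than $e^{3L/2}$.

Lemma 8 now splits the remainder cleanly into two generic fractions, with denominators $Q$ and $bQ$. Note that $Q>bM$.

*Cutting a generic fraction.* Let $\alpha=P/B$ be one of the two fractions. For even $i$ with $2\le i\le m-2$, consider the intervals
$$I_i=\Big(\frac{p_i}{q_i},\ \frac{p_i+p_{i+1}}{q_i+q_{i+1}}\Big).$$
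They are disjoint, lie in $(0,\alpha)$, and occur in increasing order. For coprime $s,t\ge1$, the fraction
$$\frac{sp_i+t(p_i+p_{i+1})}{sq_i+t(q_i+q_{i+1})}\tag{13}$$
is in lowest terms and lies in $I_i$.

Put $i_1=2$. Let $i_{h+1}$ be the least even $i\le m-2$ with $q_i\ge e^kq_{i_h}$, for as long as one exists. Since $q_1\le4/r$, $B>X$, and all later partial quotients are at most $J=e^{o(k)}$, we have $m\ge4$ and
$$i_{h+1}\ge i_h+4,\qquad q_{i_{h+1}+1}\le e^{2k}q_{i_h}.$$
The last index $i_h$ satisfies $B\le e^{2k}q_{i_h}$. There are $O(k^9)$ indices in all.

In each $I_{i_h}$, use fertility to choose a point (13) with $s,t\le2H$ whose denominator $x$ satisfies $F\,\|\,x$ for some absorber. Call these points *rich*. Between consecutive rich points, use Corollary 2 to choose a point (13) in $I_{i_h+2}$ with $s=1$ and $t\le J$.

Make these choices one at a time, for both generic fractions. Each time, forbid the primes dividing $bMQ$ or any denominator already chosen. These primes form a small set.

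The chosen points cut $[0,\alpha]$ into pieces. If the successive denominators are $x_1,\dots,x_n$, then the lengths of the pieces have denominators
$$x_1,\quad x_1x_2,\quad\dots,\quad x_{n-1}x_n,\quad x_nB.$$
So the pieces from the two generic fractions together form a clean splitting of $r$ that avoids the primes of $M$. Every piece has a rich endpoint, and its denominator has logarithm $O(k^{10})$.

*Bounding the numerators.* The point (13) has denominator at most $2(s+t)q_{i+1}$. A piece starting in $I_i$ has length at most $\alpha-p_i/q_i\le1/(q_iq_{i+1})$. Hence a piece from $I_i$ to $I_{i'}$ has numerator at most
$$32HJ\,q_{i'+1}/q_i\le32HJe^{2k}\le k^{7k}.$$
The last piece has numerator at most $8He^{2k}$. The first has numerator at most $8Hp_3\le8H(J+1)^2$. Both are also at most $k^{7k}$.

*Absorbing the pieces.* Each piece satisfies the hypotheses in the definition of an absorber. Expand the pieces one at a time, avoiding the primes of $M$ and all primes that have occurred so far. There are always fewer than $k^{50}$ such primes. The result is a clean expansion of the original fraction with
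$$O(\sqrt L)+O(k^9\cdot k^{9/10})=O(L^{0.99})$$
terms. All denominators are at least $3$, so they are distinct.

**Part (i).** Choose a large $p_0>bM$. Subtract the reciprocals of consecutive primes greater than $p_0$ for as long as the remainder stays positive. This process stops because $\sum1/p$ diverges. Let $Z$ be the first prime not subtracted.

The remainder is at most $1/Z$, and by (I1) its denominator multiplied by $M$ is at most $e^{2Z}$. Apply part (ii) with $L=2Z$ and compose the two splittings. This proves Theorem B, and with it Theorem A. ∎
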